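# Lowest switching intensity of nonlinear nonuniform $\mathcal{PT}$-symmetric Bragg gratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the switching intensity of a Kerr-nonlinear $\mathcal{PT}$-symmetric fiber Bragg grating (FBG) can be lowered when its chirp, detuning, phase shifts and apodization are all free. In the unbroken regime we derive an explicit intensity below which no profile is bistable, and we construct gratings that reach it up to a relative error exponentially small in the length. In long gratings, an off-center quarter-wave shift attains the limit and has two spectrally stable branches. In the broken regime the lowest switching intensity vanishes cubically at the lasing threshold, with a constant that we compute. For a grating whose reported switching intensity with linear chirp is $0.02$, the optimum lies between $0.001$ and $0.003$. The optimum diverges as the exceptional point is approached from the unbroken side.

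## I. Introduction

A fiber Bragg grating with an intensity-dependent index can transmit two different intensities for the same input [1]. This optical bistability (OB) is the basis of grating switches and memories, and much of their design aims at lowering the intensity at which switching occurs. In conventional gratings the established tools are a central quarter-wave shift [2] and chirp [3].

Balanced gain and loss make the response depend on the side of incidence [4–6]. Vignesh Raja, Govindarajan, Mahalingam and Lakshmanan [7] studied linearly chirped $\mathcal{PT}$-symmetric FBGs numerically. They found that right incidence lowers the switching intensity about 25 times, and with a suitable sign of the chirp they reached a normalized value of $0.02$. Sudhakar *et al.* obtained $0.015$ with a stronger, modulated Kerr coefficient [8]. With a steeply graded coefficient they reported values below $0.01$ in the unbroken regime and down to about $0.002$ in the broken regime [9]. Saturable nonlinearities have also been explored [10].

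Each of these studies samples a small family of profiles. Optimization over all profiles has been carried out rigorously for the lifetimes of linear resonances [11], and the mirrors and detuning of single nonlinear cavities have long been optimized [13]. To our knowledge, the lowest switching intensity over all profiles of a nonlinear grating has not been determined, even without gain and loss.

Here we bound this intensity throughout the unbroken regime and find its sharp asymptotic value in both regimes. We start from the known description of transfer matrices as hyperbolic isometries [12]. The new ingredients are an exact formula for the slope of the nonlinear response in terms of a path of bounded speed, and an asymptotically sharp inequality for such paths.

Section II presents the model and the slope formula. Section III treats the unbroken and broken regimes for both directions of incidence. Section IV deals with the exceptional point and the best choice of gain, and Sec. V concludes.

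## II. Model

We use the coupled mode equations of Ref. [7] on $0\le\zeta\le L$, with coupling $k>0$, gain/loss $g\ge0$ and local detuning $\bar\delta(\zeta)$. After the phases $\exp(\pm i\int\bar\delta\,d\zeta)$ are removed from the forward and backward fields, the equations read

$$
iu'+k_1fv+F_1u=0,\qquad -iv'+k_2f^*u+F_2v=0,\qquad v(L)=0. \tag{1}
$$

Here $k_{1,2}=k(1\pm\eta)$, with $\eta=g/k$ for left incidence and $\eta=-g/k$ for right incidence. The nonlinearity is

$$
F_1=\gamma(|u|^2+2|v|^2)-\Gamma(|u|^4+6|u|^2|v|^2+3|v|^4),
$$

and $F_2$ follows by exchanging $u$ and $v$. We write $N=F_1+F_2$ and take $\gamma>0$ and $\Gamma=0$ unless stated otherwise.

A chirp corresponds to $f=\exp(-2i\int\bar\delta\,d\zeta)$. We call **any** measurable complex function $f$ with $|f|\le1$ a profile. This also admits phase jumps and a common apodization of the index and gain modulations.

The output $T=|u(L)|^2$ determines the state up to a phase, and hence the input $P_0(T)=|u(0)|^2$. Switching, up or down, occurs at *turning points*, where $dP_0/dT=0$. The switch-up intensity $P_{up}(f)$ is the value of $P_0$ at $\inf\{T:dP_0/dT<0\}$, and it is infinite if this set is empty. We seek

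$$
P_*=\inf_f P_{up}(f).
$$

We shall use the observation that

$$
P_{up}\le\max_{[0,T_0]}P_0\quad\text{whenever }P_0\text{ is not monotone on }[0,T_0]. \tag{2}
$$

It implies that smooth pure chirps already give the same infimum $P_*$. Indeed, smooth functions of modulus one are weak-* dense among the profiles. Since Eq. (1) is affine in $f$, the function $P_0$ depends continuously on $f$ in that topology, locally uniformly in $T$.

For $g\neq k$, put

$$
\kappa=|k^2-g^2|^{1/2},\qquad t=2\kappa(L-\zeta),\qquad \ell=2\kappa L .
$$

Equation (1) conserves $k_2|u|^2-k_1|v|^2=k_2T$. In terms of $x=2|u|^2/T-1$ and $z=2i\kappa uv^*/(k_2T)$ it becomes

$$
\dot x=\pm\operatorname{Re}(f^*z),\qquad \dot z=fx-i\nu z,\qquad (x,z)|_{t=0}=o\equiv(1,0), \tag{3}
$$

$$
\nu=\frac{N}{2\kappa}=\lambda(x+\eta),\qquad \lambda=\frac{3\gamma T}{2\kappa(1+\eta)}. \tag{4}
$$

In Eq. (3) and the rest of this section, upper signs refer to the unbroken regime ($g<k$) and lower signs to the broken regime ($g>k$).

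**The trace of a state.** Write Eq. (3) as $\dot X=(B_f-\nu R)X$, where $X=(x,z)\in\mathbb R^3$ and $RX=(0,iz)$. Let $G(t)$ be its fundamental matrix, with $\nu$ evaluated on the state. This matrix has determinant one and preserves the form $\langle X,X\rangle=x^2\mp|z|^2$. It is therefore an isometry of the hyperbolic plane in the unbroken regime and of the unit sphere in the broken regime.

We call $O(t)=G(t)^{-1}o$ the *trace* of the state. It starts at $o$, and its speed is $|f|\le1$ because $\dot O=-G^{-1}(0,f)$. Let $d(t)$ be its distance from $o$. Since $\langle O,o\rangle=x$, we have $x=\cosh d$ or $x=\cos d$, respectively.

**The slope formula.** Let $Y=T\partial_TX$, with first component $y$, and let $n=T\,d\nu/dT$. Then $\dot Y=(B_f-\nu R)Y-nRX$ and $Y(0)=0$. Variation of constants gives

$$
y(t)=-\int_0^t\langle G(s)O(t),RX(s)\rangle\,n(s)\,ds .
$$

We now use $\langle A,RX\rangle=\mp\det(o,X,A)$ and apply $G(s)^{-1}$ to the three columns. Together with $P_0=T[1+x(\ell)]/2$, this yields

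$$
2\frac{dP_0}{dT}=1+x(\ell)+y(\ell),\qquad
y(t)=\mp\int_0^t\det\big(o,O(s),O(t)\big)\,n(s)\,ds, \tag{5}
$$

where $n=\lambda(x+\eta+y)$.

Let $h_t(s)$ be the distance from $O(s)$ to the geodesic through $o$ and $O(t)$. The determinant in Eq. (5) has modulus $\sinh d(t)\sinh h_t(s)$. On the sphere the hyperbolic sines become sines.

**From a path to a grating.** Consider a unit-speed path from $o$ made of two geodesic legs, with turning angle $\chi$. Let $f_0=1$ on the first leg and $f_0=e^{i\chi}$ on the second. For $\nu=0$ the profile $f_0$ has this trace, up to a rotation about $o$. For any prescribed output $T_0$, evaluate $\nu$ along the path from Eq. (4) and set

$$
f_{T_0}=f_0\,e^{-i\Theta},\qquad \Theta(t)=\int_0^t\nu\,ds. \tag{6}
$$

This replaces $G$ by $e^{-\Theta R}G$, so the state with output $T_0$ has the same trace. Physically, Eq. (6) is a phase jump together with the chirp $\bar\delta=-N/2$.

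These gratings give upper bounds through the following rule:

$$
P_*\le\tfrac12T_0[1+x(\ell)]\quad\text{if the slope of the response of }f_{T_0}\text{ is negative at }T_0. \tag{7}
$$

To prove it, let $S$ be the set of $T_1>0$ for which the response of $f_{T_1}$ is not monotone on $[0,T_1]$. This set is open and contains $T_0$. At $T_1=\inf S$ the response is monotone on $[0,T_1]$, so its maximum there is $T_1[1+x(\ell)]/2$. Applying Eq. (2) along a sequence in $S$ that tends to $\inf S$ gives Eq. (7).

## III. Results and discussions

In the unbroken regime define

$$
\varepsilon=e^{-\kappa L},\qquad P_c=\frac{4\sqrt3\,(1+\eta)\,\kappa}{\gamma}\,e^{-2\kappa L},\qquad \eta_+=\max(\eta,0).
$$

**Main result.** *For all $0\le g<k$, all $L>0$ and every profile, each turning point satisfies*

$$
P_0>\frac{P_c}{1+(19+8\eta_+)\varepsilon}. \tag{8}
$$

*For inputs below this value the stationary state is unique. Conversely, for $\kappa L\ge3$,*

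$$
P_*\le\frac{P_c}{1-6\varepsilon}. \tag{9}
$$

Thus $P_*=P_c[1+O(\varepsilon)]$, and the ratio of the optima for left and right incidence tends to $(k+g)/(k-g)$. We prove Eqs. (8) and (9) in the next two subsections.

### A. Lower bound: Unbroken $\mathcal{PT}$-symmetric regime

We first show that every path from $o$ with speed at most one obeys

$$
\int_0^t\cosh d\,\sinh h_t\,ds\le\frac{e^t}{4}+\frac14\int_0^te^{d}\,ds. \tag{10}
$$

Write $h=h_t$. The speed limit gives $h\le d\le s$, $h\le t-s$ and $|\dot h|,|\dot d|\le1$. Hence the function $V(s)=e^{s+h}-e^{t-s+d}$ satisfies, almost everywhere,

$$
\dot V=e^{s+h}(1+\dot h)+e^{t-s+d}(1-\dot d)\ge e^{d+h}(2+\dot h-\dot d).
$$

Where $h>0$, the gradients of $h$ and $d$ are unit vectors. By the formula for a hyperbolic right triangle, the cosine of the angle between them is $\tanh h/\tanh d\ge\tanh h$. Therefore

$$
|\dot h-\dot d|\le\sqrt{2(1-\tanh h)}\le2e^{-h}.
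$$

The bound $2e^{-h}$ also holds where $h=0$. Thus $\dot V\ge2e^{d+h}-2e^d$, while $V(t)-V(0)\le2e^t$. Finally, $h\le d$ implies $4\cosh d\sinh h\le e^{d+h}$, and Eq. (10) follows.

Now consider a turning point. Put $d(\ell)=2\rho$, so that $P_0=T\cosh^2\rho$. Define $m=|y|/\sinh d$, with $m=0$ where $d=0$. We need only the inequality

$$
|n|\le\lambda(x+\eta+|y|). \tag{11}
$$

With it, Eq. (5) gives

$$
m(\ell)\ge\coth\rho,\qquad
m(t)\le\lambda\int_0^t\sinh h_t\,(\cosh d+\eta+m\sinh d)\,ds. \tag{12}
$$

The bounds $d\le\min(s,2\rho+\ell-s)$ and $h_t\le\min(s,t-s)$ yield

$$
\int_0^te^d\,ds\le\min\Big(e^t,\frac{2e^\rho}{\varepsilon}\Big),\qquad
\int_0^t\sinh h_t\,ds\le e^{t/2}(1-e^{-t/2})^2\le\min\Big(e^{t/2},\frac{4e^t}{27}\Big).
$$

Let $M=\sup_te^{-t}m(t)$, which is finite by Eq. (5), and let $\theta=\lambda e^\rho/(2\varepsilon)$. Since $\sinh h_t\le e^{t-s}/2$, the last term in Eq. (12) contributes at most $\theta Me^t$. Using Eq. (10), first for general $t$ and then for $t=\ell$, we find

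$$
M\le\lambda K+\theta M,\qquad K=\frac12+\frac{4\eta_+}{27},
$$

$$
\varepsilon^2m(\ell)\le\lambda\Big(\frac14+\frac{\varepsilon e^\rho}{2}+\eta_+\varepsilon\Big)+\theta M. \tag{13}
$$

Set $Q=P_0/P_c$, so that $\lambda=6\sqrt3\,Q\varepsilon^2\operatorname{sech}^2\rho$. We have the elementary bounds

$$
\tanh\rho\operatorname{sech}^2\rho\le\frac{2}{3\sqrt3},\qquad
e^\rho\operatorname{sech}^2\rho\le\frac{3\sqrt3}{4},\qquad
e^\rho\tanh\rho\operatorname{sech}^2\rho\le1. \tag{14}
$$

The second gives $\theta\le27Q\varepsilon/4$. Suppose that Eq. (8) fails. Then $\theta<1$ and $\theta/(1-\theta)\le27\varepsilon/4$, so $\theta M\le27\lambda K\varepsilon/4$. Equations (12)–(14) now give

$$
1\le m(\ell)\tanh\rho\le Q\big[1+(3\sqrt3+4\eta_++27K)\varepsilon\big]<Q\big[1+(19+8\eta_+)\varepsilon\big]\le1 .
$$

This contradiction proves Eq. (8).

For uniqueness, note that $P_0\ge T$. If two outputs share an input, then $P_0$ has a local minimum at some $T>0$ whose value does not exceed that input. Equation (8) applies to this minimum.

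**Other nonlinearities.** Equation (11), and hence Eq. (8), holds whenever $|\partial N/\partial|u|^2|$ and $|\partial N/\partial|v|^2|$ are at most $3\gamma$ along the state. This covers every graded Kerr coefficient with $|\gamma(\zeta)|\le\gamma$. It also covers the cubic–quintic model when $0\le36\Gamma\kappa\varepsilon\le\gamma^2$. Indeed, the derivative bounds hold if $\Gamma(|u|^2+|v|^2)\le\gamma/2$, and for $P_0\le P_c$ Eq. (14) gives

$$
|u|^2+|v|^2=\frac{T(x+\eta)}{1+\eta}\le\frac{2Te^\rho}{(1+\eta)\varepsilon}\le\frac{18\kappa\varepsilon}{\gamma}.
$$

### B. Near-optimal grating: Unbroken $\mathcal{PT}$-symmetric regime

The first bound in Eq. (14) is attained at $\cosh2\rho=2$, which suggests the following path. For $\cosh\ell>2$, take two legs of lengths $\ell_1$ and $\ell_2$ with

$$
\ell_1+\ell_2=\ell,\qquad \cosh\ell_1=2\cosh\ell_2,\qquad \chi=\pi-\arcsin\frac{\sqrt3}{\sinh\ell_1}. \tag{15}
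$$

Then $\tanh\ell_2=(\cosh\ell-2)/\sinh\ell$, which implies $e^{2\ell_2}\le e^\ell/2$. Along the path, $x=\cosh t$ on the first leg and $x=2\cosh(\ell-t)$ on the second. The corresponding grating (6) has its phase jump at $\zeta=\ell_2/2\kappa\approx L/2-(\ln2)/4\kappa$.

For this path Eq. (5) can be solved exactly. Put $\mu=\sqrt3\lambda$ and assume $\mu<1$. The input is

$$
P_0=\frac32T=\frac{\mu P_c}{12\varepsilon^2}.
$$

On the first leg $y=0$. On the second, $\ddot O=O$ and $\det(o,O,\dot O)=\sinh\ell_1\sin\chi=\sqrt3$. Differentiating Eq. (5) twice gives

$$
\ddot y=(1-\mu)y-\mu(x+\eta),\qquad y(\ell_1)=0,\qquad \dot y(\ell_1^+)=-\mu H,
$$

where $H=\frac12\sinh\ell_1+\eta\tanh(\ell_1/2)\ge0$. With $\beta=\sqrt{1-\mu}$, the solution is

$$
-y(\ell)=\frac\mu\beta\Big[H\sinh\beta\ell_2+\int_0^{\ell_2}\sinh\beta s\,(2\cosh s+\eta)\,ds\Big].
$$

Because $(1-e^{-2\beta s})/\beta$ decreases with $\beta$, we have $\beta^{-1}\sinh\beta s\ge e^{-(1-\beta)s}\sinh s$. Hence $-y(\ell)\ge\mu Ie^{-(1-\beta)\ell_2}$, where $I$ is the bracket at $\beta=1$:

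$$
I=\tfrac12\cosh\ell-1+\eta\big[\tanh(\ell_1/2)\sinh\ell_2+\cosh\ell_2-1\big].
$$

Since $1+x(\ell)=3$, Eqs. (5) and (7) give

$$
P_*\le\frac{\mu P_c}{12\varepsilon^2}\quad\text{whenever}\quad \mu I\,e^{-(1-\beta)\ell_2}>3. \tag{16}
$$

To deduce Eq. (9), note that

$$
I\ge\tfrac12\cosh\ell-e^{\ell_2}\ge\frac{1-2\sqrt2\,\varepsilon}{4\varepsilon^2},
$$

and choose $\mu=12\varepsilon^2/(1-6\varepsilon)$. For $\kappa L\ge3$ we have $(1-\beta)\ell_2\le\mu\kappa L<2.6\,\varepsilon$. The condition in Eq. (16) holds because $2\sqrt2+2.6<6$. This completes the proof of the main result.

The grating of Ref. [7] has $k=4$, $g=3.75$, $L=2$ and $\gamma=1$. Its value $\kappa L\approx2.78$ is below 3, so we use Eq. (16) directly. For right incidence,

$$
\ell=\sqrt{31},\qquad \varepsilon\approx0.0618,\qquad P_c\approx0.00230,\qquad \ell_2\approx2.434,\qquad I\approx55.15.
$$

The choice $\mu=0.059$ gives $\mu Ie^{-(1-\beta)\ell_2}>3.02$. Together with Eq. (8), this yields the third row of Table I. The last row follows from Eqs. (8) and (9).

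*Table I. Switch-up intensities for right incidence at $k=4$, $L=2$.*

| Structure | $g$ | Kerr coefficient (magnitude) | Intensity |
|---|---|---|---|
| Linear chirp [7] | 3.75 | 1 | $\approx0.02$ |
| Linear chirp, modulated Kerr term [8] | 3.75 | 1.5 | $\approx0.015$ |
| Optimum over all profiles | 3.75 | 1 | $0.00105<P_*<0.003$ |
| Optimum over all profiles | 0.25 | 1 | $P_*=3.0\times10^{-6}$ within 1% |

### C. Stable states: Unbroken $\mathcal{PT}$-symmetric regime

A positive slope does not by itself ensure stability in time, because finite gratings can self-pulse [14]. We therefore show that the limit $P_c$ is approached by hysteresis loops whose outer branches are spectrally stable. Time $\tau$ enters through the additional terms $iu_\tau$ and $iv_\tau$ in Eq. (1). In this subsection $\Gamma$ may have any fixed value.

Fix $b>0$ and a real number $\Delta$, and put $c=b+1/b$. Take an unchirped grating with a quarter-wave shift at $\zeta_0=L/2-(\ln b)/2\kappa$ and constant detuning $\delta=-c\Delta\kappa\varepsilon$. Let $J=3\sqrt3\,bT/(2cP_c)$.

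**Limiting response and stability.** *As $L\to\infty$, uniformly for bounded $J$,*

$$
\frac{P_0}{P_c}\to\frac{c^3}{6\sqrt3\,b}\,J\big[1+(\Delta-J)^2\big]. \tag{17}
$$

*On any compact set of $J$ where this cubic has positive slope, and for all large $L$, the linearized equations have no mode $e^{\sigma\tau}$ with $\operatorname{Re}\sigma\ge0$.*

Equation (17) has the familiar form of a single Kerr resonance [13]. It is S-shaped for $\Delta>\sqrt3$. Its turning values exceed $4c^3/(27b)$ and tend to this number as $\Delta\downarrow\sqrt3$. The number equals $32/27$ for the central shift of Ref. [2], where $b=1$, and it equals $1$ for $b=\sqrt2$. Combined with Eq. (8), this also proves that $P_*/P_c\to1$ in the cubic–quintic model with $\Gamma\ge0$.

*Derivation of Eq. (17).* Choose units with $\kappa=1$, and keep $\delta$ explicit, so that $f=\operatorname{sgn}(\zeta-\zeta_0)$. Substituting $u=p+q$ and $v=i\sqrt{k_2/k_1}\,(p-q)$ gives

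$$
p'=-fp-q_\tau+i(\Sigma q+\Xi p),\qquad q'=fq-p_\tau+i(\Sigma p+\Xi q), \tag{18}
$$

where $\Sigma=\delta+N/2$ and $\Xi=(F_1-F_2)/2$. The boundary condition is $p(L)=q(L)$.

Let $W=e^{-|\zeta-\zeta_0|}$, so that $W(0)^2=b\varepsilon$ and $W(L)^2=\varepsilon/b$. Put $p=\varepsilon^{1/2}W\hat p$ and $q=\varepsilon^{3/2}\hat q/W$. For bounded $\hat p$ and $\hat q$, the stationary equations become

$$
\hat p'=O(\varepsilon),\qquad \hat q'=iW^2\big(\alpha W^2|\hat p|^2-c\Delta\big)\hat p+O(\varepsilon),\qquad \alpha=\frac{3\gamma}{1+\eta}. \tag{19}
$$

The data at $L$ are $\hat p=a$ and $\hat q=a/b$, where $T=4\varepsilon^2|a|^2/b$ and $\alpha|a|^2=2cJ$. We have $\varepsilon L\to0$, $\int W^2\to1$ and $\int W^4\to1/2$. Hence the solution stays bounded, $\hat p=a+o(1)$ uniformly, and

$$
\hat q(0)=a/b-ic(J-\Delta)a+o(1).
$$

Inserting this in $u(0)=\varepsilon\sqrt b\,[\hat p(0)+\hat q(0)/b]$ gives Eq. (17).

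*Proof of stability.* Suppose that modes with $\operatorname{Re}\sigma\ge0$ exist along a sequence $L\to\infty$. Write a mode as $\psi=(\tilde p,\tilde q)$, normalized in $L^2$. Each entry has two components, for the perturbation and its conjugate. The stationary intensities are $O(\varepsilon)$, so

$$
\tilde p'=-f\tilde p-\sigma\tilde q+O(\varepsilon|\psi|),\qquad
\tilde q'=f\tilde q-\sigma\tilde p+O(\varepsilon|\psi|), \tag{20}
$$

with $\tilde p=-\tilde q$ at $0$ and $\tilde p=\tilde q$ at $L$. We locate $\sigma$ in four steps.

(i) Integrating the derivative of $\operatorname{Re}(\tilde p^\dagger\tilde q)$ gives

$$
\operatorname{Re}\sigma+|\tilde p(0)|^2+|\tilde p(L)|^2=O(\varepsilon).
$$

Thus $\operatorname{Re}\sigma=O(\varepsilon)$, and $\psi=O(\varepsilon^{1/2})$ at both ends.

(ii) Suppose that $\omega=\operatorname{Im}\sigma$ stays away from zero along a subsequence. On each side of $\zeta_0$, the matrix of Eq. (20) is $A+O(\varepsilon)$, where $A$ is constant, $A^2=1-\omega^2$ and $\|A\|\le1+|\omega|$. Hence $\|e^{As}\|\le Ce^{\vartheta|s|}$ for some $0<\vartheta<1$, uniformly in $\omega$. Gronwall's inequality, applied from each end to $\zeta_0$, gives $\|\psi\|=O(\varepsilon^{(1-\vartheta)/2})$. This contradicts the normalization, so $\sigma\to0$.

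(iii) Integrate the equation for $\tilde q$ inward from the ends, and the equation for $\tilde p$ outward from $\zeta_0$. Both kernels decay exponentially, so Young's inequality gives

$$
\|\tilde q\|+\|\tilde p-\tilde p(\zeta_0)W\|\to0 .
$$

Therefore $|\int W\tilde p|\to1$. Integrating $(W\tilde q)'=-\sigma W\tilde p+O(\varepsilon W|\psi|)$ now shows that $\sigma=O(\varepsilon)$.

(iv) We may therefore linearize Eq. (19), adding the term $-(\sigma/\varepsilon)W^2\hat p$ to its second equation. For the perturbation, the boundary conditions are $\hat q=\hat p/b$ at $L$ and $\hat q=-b\hat p$ at $0$. The same integration as before shows that every limit of $\sigma/\varepsilon$ is an eigenvalue of the real Jacobian of

$$
a\mapsto c\,[-1+i(J-\Delta)]\,a,\qquad J=\frac{\alpha|a|^2}{2c} .
$$

This Jacobian has trace $-2c$ and determinant $c^2(1+\Delta^2-4\Delta J+3J^2)$, which is a positive multiple of the slope of Eq. (17). Both eigenvalues thus have negative real part, a contradiction.

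### D. Lowest threshold: Broken $\mathcal{PT}$-symmetric regime

For $g>k$, the uniform grating reaches the threshold of a gain-coupled distributed feedback laser at $\kappa L=\pi/2$ [15]. This point also governs the optimum over all profiles.

**Threshold law.** *Fix $g>k$ and let $\xi=\pi/2-\kappa L$. As $\xi\downarrow0$,*

$$
P_*=\frac{16\,\kappa|k_1|}{9\sqrt3\,\gamma g}\,\xi^3\,\big[1+O(\xi^{1/2})\big]. \tag{21}
$$

*For $\kappa L\ge\pi/2$, one has $P_*=0$.*

*Lower bound.* The trace now lies on the sphere, and $\ell=\pi-2\xi$. Write $d(\ell)=\pi-2\xi_1$. Then $\xi_1\ge\xi$ and $P_0=T\sin^2\xi_1$.

It suffices to consider turning points with $P_0=O(\xi^3)$. For these, $\lambda=O(\xi)$, and Eq. (5) with Gronwall's inequality gives $y=O(\xi)$. Let $\phi(s)$ be the angle at $o$ between $O(s)$ and $O(\ell)$. The turning point condition implies

$$
\tan\xi_1\le|\lambda|\int_0^\ell\sin d\,|\sin\phi|\,\big(|\cos d+\eta|+O(\xi)\big)\,ds. \tag{22}
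$$

In particular $\xi_1=O(\xi)$. The function $s-d(s)$ is nondecreasing and runs from $0$ to $2(\xi_1-\xi)$, so $d=s+O(\xi)$.

The distance from $O(s)$ to $O(\ell)$ is at most $\ell-d(s)$. The spherical law of cosines therefore gives

$$
\sin d\,(\sin2\xi_1\cos\phi-\sin2\xi)\ge\cos d\,(\cos2\xi_1-\cos2\xi)=O(\xi^2).
$$

Define $\phi_0\in[0,\pi/2)$ by $\cos\phi_0=\xi/\xi_1$. Then $\cos\phi\ge\cos\phi_0-O(\xi/\sin d)$, and consequently

$$
\sin d\,|\sin\phi|\le\sin s\sin\phi_0+O(\xi^{1/2}).
$$

Since $|\eta|>1$, we have $\int_0^\pi\sin s\,|\cos s+\eta|\,ds=2|\eta|$. Also $2|\lambda\eta|=3\gamma gT/(\kappa|k_1|)$. Equation (22) thus becomes

$$
\xi^3\le\frac{3\gamma gP_0}{\kappa|k_1|}\big[\cos^3\phi_0\sin\phi_0+O(\xi^{1/2})\big].
$$

The maximum of $\cos^3\phi_0\sin\phi_0$ is $3\sqrt3/16$, attained at $\phi_0=\pi/6$. This gives the lower bound in Eq. (21).

*Upper bound.* Let the path consist of the two legs, each of length $\ell/2$, of an isosceles spherical triangle with base angles $\pi/6$. Then

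$$
\tan\xi_1=\frac{2}{\sqrt3}\tan\xi,\qquad \sin h_\ell(s)=\frac12\sin\min(s,\ell-s).
$$

Choose the orientation that makes $y(\ell)$ negative. For $\lambda=O(\xi)$, Eq. (5) gives

$$
2\frac{dP_0}{dT}=2\sin^2\xi_1-|\lambda\eta|\sin2\xi_1\,[1+O(\xi)].
$$

The slope is negative for a suitable $|\lambda\eta|=\xi_1[1+O(\xi)]$, and Eq. (7) gives the matching upper bound.

Finally, a section with $f=0$ changes no intensity, so $P_*$ cannot increase with $L$. Hence $P_*=0$ for $\kappa L\ge\pi/2$.

The broken-regime gratings of Refs. [7] and [9], with $\kappa L=6$ and $\kappa L\approx3.6$, lie in this last range. For those values of $k$, $g$ and $L$, chirp alone can make the stationary switch-up intensity arbitrarily small. This statement does not assert temporal stability.

## IV. Exceptional point dynamics and the best gain

At $g=k$, either $k_1=0$, or $k_2=0$ and $v$ vanishes identically. In both cases $|u|$ is constant, so $P_0=T$ for every profile and $P_*=\infty$. This agrees with the findings for uniform [5] and linearly chirped [7] gratings.

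Equation (8) becomes weak as $g\uparrow k$, so we add a bound suited to that limit. At a turning point, Eq. (12) implies

$$
m(\ell)\ge\coth\frac\ell2,\qquad
m(t)\le\lambda\int_0^t\sinh(t-s)\,(\cosh\ell+\eta+m\sinh\ell)\,ds. \tag{23}
$$

The first inequality gives $\cosh\ell+\eta\le\sinh\ell\,\sup m$. The second then gives

$$
1\le2\lambda(\cosh\ell-1)\sinh\ell\le\lambda\ell^3e^{2\ell}.
$$

Since $1+\eta\ge\kappa^2/2k^2$, we have $\lambda\le3\gamma k^2T/\kappa^3$. Therefore

$$
P_*\ge\frac{e^{-4\kappa L}}{24\gamma k^2L^3}\qquad(0\le g<k). \tag{24}
$$

Moreover, $P_*\to\infty$ as $g\uparrow k$ at fixed $k$ and $L$. Otherwise there would be turning points with bounded $T$, for which $\lambda\ell^3=O(1)$ and $\lambda(\cosh\ell+\eta)=O(1/\kappa)$. Gronwall's inequality in Eq. (23) would give $m=O(\kappa)$, contradicting $m(\ell)\ge\coth\kappa L$.

We can now optimize the gain as well. *As $kL\to\infty$, the infimum over all profiles, both directions of incidence and all $0\le g<k$ is*

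$$
\frac{4\sqrt3\,k}{\gamma}\,e^{-2kL}\Big[1-\frac{1}{4kL}+O\big((kL)^{-2}\big)\Big]. \tag{25}
$$

For $\kappa<k/4$, the bound (24) exceeds this value once $kL$ is large. For $\kappa\ge k/4$, the main result gives $P_*=P_c[1+O(e^{-kL/4})]$ uniformly, and

$$
\ln\frac{P_c(\eta)}{P_c(0)}=\ln(1+\eta)+\tfrac12\ln(1-\eta^2)+2kL\big(1-\sqrt{1-\eta^2}\big).
$$

On this range the right side is at least $\eta+(kL-C)\eta^2$ for an absolute constant $C$. At $\eta=-1/(2kL)$ it equals $-1/(4kL)+O((kL)^{-2})$. These two facts prove Eq. (25).

In the unbroken regime, a strong grating is therefore best operated with right incidence and the weak gain $g\approx1/(2L)$. Once the profile is optimized, gain and loss save only a fraction of about $1/(4kL)$. The advantage of operating near the exceptional point, found for the profiles of Refs. [7–9], does not survive this optimization.

## V. Conclusions

We have found the limit to low-intensity switching in nonuniform $\mathcal{PT}$-symmetric Kerr gratings. In the unbroken regime it is $4\sqrt3(1\pm g/k)\kappa e^{-2\kappa L}/\gamma$ for left and right incidence, with explicit relative error bounds of order $e^{-\kappa L}$. A quarter-wave shift displaced by $(\ln2)/4\kappa$ toward the input attains it asymptotically, and no chirp or apodization can improve the constant. In the broken regime the limit vanishes as $(\pi/2-\kappa L)^3$.

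These results concern the coupled mode model with unsaturated gain and no background absorption. The constructions approach the limit with narrow hysteresis loops, and Eq. (17) gives the intensities needed for wider ones. Spectral stability is proved for long gratings in the unbroken regime, while the finite-length values in Table I refer to the stationary response.

## References

[1] H. G. Winful, J. H. Marburger, and E. Garmire, Appl. Phys. Lett. **35**, 379 (1979).

[2] S. Radic, N. George, and G. P. Agrawal, Opt. Lett. **19**, 1789 (1994); J. Opt. Soc. Am. B **12**, 671 (1995).

[3] D. N. Maywar and G. P. Agrawal, Opt. Express **3**, 440 (1998).

[4] M. Kulishov *et al.*, Opt. Express **13**, 3068 (2005).

[5] Z. Lin *et al.*, Phys. Rev. Lett. **106**, 213901 (2011).

[6] M. V. Komissarova, V. F. Marchenko, and P. Yu. Shestakov, Phys. Rev. E **99**, 042205 (2019).

[7] S. Vignesh Raja, A. Govindarajan, A. Mahalingam, and M. Lakshmanan, arXiv:1910.03554.

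[8] S. Sudhakar, S. Vignesh Raja, A. Govindarajan, K. Batri, and M. Lakshmanan, arXiv:2201.00760.

[9] S. Sudhakar, S. Vignesh Raja, A. Govindarajan, K. Batri, and M. Lakshmanan, arXiv:2207.01820.

[10] S. Vignesh Raja, A. Govindarajan, and M. Lakshmanan, arXiv:2404.13724.

[11] B. Osting and M. I. Weinstein, SIAM J. Appl. Math. **73**, 827 (2013); I. M. Karabash, H. Koch, and I. V. Verbytskyi, arXiv:1808.09186.

[12] L. L. Sánchez-Soto, J. J. Monzón, A. G. Barriuso, and J. F. Cariñena, Phys. Rep. **513**, 191 (2012).

[13] D. A. B. Miller, IEEE J. Quantum Electron. **17**, 306 (1981); M. Soljačić *et al.*, Phys. Rev. E **66**, 055601(R) (2002).

[14] C. M. de Sterke and J. E. Sipe, Phys. Rev. A **42**, 2858 (1990). For a spectral stability analysis of finite gratings, see D. E. Pelinovsky and A. Scheel, J. Nonlinear Sci. **13**, 347 (2003).

[15] H. Kogelnik and C. V. Shank, J. Appl. Phys. **43**, 2327 (1972).
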